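\documentclass{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[english]{babel}

\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Graphs of large cop number have sparse induced subgraphs of large tree-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every connected graph of sufficiently large cop number has an induced subgraph which contains~$K_{t,t}$ as an induced minor and in which every edge has an end of degree at most three. This proves a conjecture of Clow.
\end{abstract}

\section{Introduction}

In the game of Cops and Robber, some cops and one robber take turns moving along the edges of a connected graph, in full view of each other. The \emph{cop number} of the graph is the least number of cops that can always catch the robber. We say that a class of graphs has \emph{bounded cop number} if some fixed number of cops suffices on all its connected members.

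Three cops suffice on planar graphs, as Aigner and Fromme~\cite{aigner} showed. Andreae~\cite{andreae86} extended their argument to all proper minor-closed classes:
\begin{equation} \label{minor free}
\text{$\forall t:\,$ The graphs with no $K_t$ minor have bounded cop number.}
\end{equation}
In particular, bounded tree-width implies bounded cop number.

For \emph{hereditary} classes, those closed under taking induced subgraphs, the picture is far less complete. Joret, Kami\'{n}ski and Theis~\cite{joret} proved the following:
\begin{equation} \label{path free}
\text{$\forall \ell:\,$ The graphs with no induced $P_\ell$ have bounded cop number.}
\end{equation}
These classes include all complete and all complete bipartite graphs once $\ell \geq 4$, so they are out of reach of~(\ref{minor free}). Yet such dense subgraphs are their only source of large tree-width. By a theorem of Galvin, Rival and Sands~\cite{galvin}, a graph with no induced~$P_\ell$, $K_s$ or~$K_{s,s}$ has no long path at all.

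Clow~\cite[Conjecture~4.2]{clow} recently conjectured that this feature alone bounds the cop number. According to the conjecture, a hereditary class has bounded cop number whenever, for every~$s$, its members with no induced~$K_s$ or~$K_{s,s}$ have bounded tree-width. The difficulty is that the hypothesis concerns only the sparse members of the class, while the cops have to win on the dense ones too. Such a class excludes some graph as an induced minor, so a result of Filtser, Karol, Le and Lehner~\cite{filtser} shows that $O(\sqrt{n \log n})$ cops suffice on its connected $n$-vertex members.

We prove the conjecture in a stronger form. Call a graph \emph{thin} if each of its edges has an end of degree at most three.

\begin{theorem} \label{main theorem}
For every integer~$t$ there is an integer~$k$ such that every connected graph of cop number~$>k$ has a thin induced subgraph which contains~$K_{t,t}$ as an induced minor.
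\end{theorem}

The subgraph provided by Theorem~\ref{main theorem} has tree-width at least~$t$, and it contains neither~$K_5$ nor~$K_{4,4}$ as a subgraph. Clow's conjecture follows.

\begin{corollary} \label{clow conj}
Let~$\G$ be a hereditary class such that, for every~$s$, the graphs in~$\G$ with no induced~$K_s$ or~$K_{s,s}$ have bounded tree-width. Then~$\G$ has bounded cop number.
\end{corollary}

In fact a single value of~$s$ is enough, and bounded tree-width can be relaxed to the exclusion of a minor. This gives a common generalisation of~(\ref{minor free}) and~(\ref{path free}).

After fixing our terminology in Section~\ref{sec: prelims}, we prove Theorem~\ref{main theorem} in Section~\ref{sec: proof}. Section~\ref{sec: classes} contains the stronger version of Corollary~\ref{clow conj} and shows that the degree bound in the definition of thin graphs is optimal. Some questions that we cannot answer are collected in Section~\ref{sec: problems}.

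\section{Notation and definitions} \label{sec: prelims}

Graphs are finite and simple, and $[n] := \{1, \ldots, n\}$. Let~$G$ be a graph and $X \sub V(G)$. We write~$N(X)$ for the set of vertices outside~$X$ that have a neighbour in~$X$, and put $N[X] := X \cup N(X)$. The set~$X$ is \emph{connected} if it is non-empty and~$G[X]$ is connected. Two sets or subgraphs are \emph{anticomplete} if they are disjoint and no edge joins them. We denote by~$\gamma(X)$ the least size of a set $W \sub V(G)$ with $X \sub N[W]$. Note that~$W$ need not lie in~$X$.

An \emph{induced model} of a graph~$H$ in~$G$ is a family of disjoint connected \emph{branch sets}, one for each vertex of~$H$, such that two branch sets are joined by an edge if and only if the corresponding vertices are adjacent. If such a family exists, then~$H$ is an \emph{induced minor} of~$G$. This relation is transitive. We write~$H'$ for the graph obtained from~$H$ by subdividing every edge exactly once.

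A \emph{$t$-constellation} in~$G$ consists of~$t$ pairwise anticomplete induced paths and an independent set~$X$ of~$t$ further vertices, such that every vertex of~$X$ has a neighbour on each of the paths and no vertex of the paths has two neighbours in~$X$. These are the \emph{ample} constellations of Chudnovsky, Hajebi and Spirkl~\cite{chs}. The subgraph induced by a $t$-constellation is thin, and contracting its paths turns it into~$K_{t,t}$.

We call~$G$ \emph{$(t,c)$-dominated} if, for any~$t$ pairwise anticomplete induced paths in~$G$, the set~$X$ of all vertices with a neighbour on each of them satisfies $\gamma(X) \leq c$.

The game is played as follows. First the cops and then the robber choose their starting vertices. The two sides then alternate, beginning with the cops. In a move, each member of the moving side stays put or goes to an adjacent vertex. Several cops may share a vertex. The robber is \emph{caught} when he is on the same vertex as a cop.

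\section{Proof of Theorem~\ref{main theorem}} \label{sec: proof}

We may assume that $t \geq 2$. The thin subgraph will either be a $t$-constellation or come from an induced model of a subdivided complete graph. The latter case is covered by a routine pruning argument.

\begin{lemma} \label{model to thin}
Let $t \geq 2$ and $h := 2t^2$. Every graph that contains~$K_h'$ as an induced minor has a thin induced subgraph which contains~$K_{t,t}$ as an induced minor.
\end{lemma}

The second lemma takes care of the dense parts of the graph. It says that if neither structure is present, then a few cops who never move can watch all the vertices that attach to~$t$ given paths.

\begin{lemma} \label{domination}
For all $h, t \geq 2$ there is an integer~$c$ such that every graph with no $t$-constellation and no~$K_h'$ induced minor is $(t,c)$-dominated.
\end{lemma}

The third lemma turns this into a strategy.

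\begin{lemma} \label{strategy}
For all $h, t \geq 2$ and~$c$ there is an integer~$k$ such that every connected $(t,c)$-dominated graph with no~$K_h'$ induced minor has cop number at most~$k$.
\end{lemma}

To deduce Theorem~\ref{main theorem}, put $h := 2t^2$ and take~$c$ and~$k$ from Lemmas~\ref{domination} and~\ref{strategy}. A connected graph of cop number~$>k$ then contains a $t$-constellation or has~$K_h'$ as an induced minor. In the first case the constellation induces the required subgraph, and in the second we apply Lemma~\ref{model to thin}.

\subsection{Proof of Lemma~\ref{model to thin}}

Construct a graph~$F$ from~$K_{t,t}$ by replacing each vertex with a path on~$t$ vertices and attaching its~$t$ edges to distinct vertices of that path. Then~$F$ has~$h$ vertices and maximum degree at most three. The graph~$F'$ is an induced subgraph of~$K_h'$, and it can be contracted to~$K_{t,t}$. It therefore suffices to turn an induced model of~$F'$ in a graph~$G$ into one whose union induces a thin graph. Denote the branch sets by~$A_x$ for $x \in V(F)$ and~$E_e$ for $e \in E(F)$.

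For each edge $e = xy$ of~$F$, take a shortest path~$Q_e$ in~$G[E_e]$ from~$N(A_x)$ to~$N(A_y)$. Its last vertex~$v_e$ is its only vertex with a neighbour in~$A_y$. Add the other vertices of~$Q_e$ to~$A_x$ and replace~$E_e$ by~$\{v_e\}$. Having done this for all~$e$, we still have an induced model of~$F'$. Now shrink each~$A_x$ to a minimal connected subset that contains a neighbour of~$v_e$ for every edge~$e$ at~$x$. Let~$H$ be the subgraph induced by the union of the resulting branch sets.

Consider a vertex $a \in A_x$. For every edge~$e$ at~$x$ such that~$v_e$ is not adjacent to~$a$, take a shortest path in~$G[A_x]$ from~$a$ to a neighbour of~$v_e$. By minimality, $A_x$ consists of~$a$ and the vertices of these paths. Each path contains just one neighbour of~$a$. Hence the degree of~$a$ in~$H$ is at most the degree of~$x$ in~$F$, which is at most three. The remaining vertices~$v_e$ are pairwise non-adjacent, so~$H$ is thin. \qed

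\subsection{Proof of Lemma~\ref{domination}}

A \emph{mass} on a graph~$G$ is a real function~$\mu$ on the subsets of~$V(G)$ with $\mu(\emptyset) = 0$ and $\mu(V(G)) = 1$, such that
\[
\mu(A) \leq \mu(A \cup B) \leq \mu(A) + \mu(B)
\]
for all $A, B \sub V(G)$. We need the theorem of Chudnovsky, Scott, Seymour and Spirkl on anticomplete pairs, in its general form for masses.

\begin{theorem}[\cite{csss}] \label{pure pairs}
For every graph~$H$ there is an $\eps \in (0,1)$ with the following property. Let~$G$ be a graph in which no induced subgraph is a subdivision of~$H$. Let~$\mu$ be a mass on~$G$ such that $\mu(\{v\}) < \eps$ and $\mu(N(v)) < \eps$ for every vertex~$v$. Then there are anticomplete sets $A, B \sub V(G)$ with $\mu(A), \mu(B) \geq \eps$.
\end{theorem}

Let~$G$ be a graph with no $t$-constellation and no~$K_h'$ induced minor. Then~$G$ has no induced subdivision of~$K_h'$. Take~$\eps$ from Theorem~\ref{pure pairs} for $H = K_h'$.

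Suppose that $X \sub V(G)$ satisfies $\gamma(X) > 1/\eps$. The function $A \mapsto \gamma(A)/\gamma(X)$, with~$\gamma$ evaluated in~$G$, is a mass on~$G[X]$. Its value on singletons and on neighbourhoods of vertices is at most $1/\gamma(X) < \eps$. Hence~$X$ has anticomplete subsets $A, B$ with $\gamma(A), \gamma(B) \geq \eps \gamma(X)$. Keeping~$A$ and repeating the argument inside~$B$, we obtain the following for all positive integers~$m$ and~$g$:
\begin{equation} \label{split}
\begin{minipage}{0.85\textwidth}
If $\gamma(X) > g \eps^{-m}$, then~$X$ has pairwise anticomplete subsets $X_1, \ldots, X_m$ with $\gamma(X_i) > g$ for all~$i$.
\end{minipage}
\end{equation}
The point of~(\ref{split}) is that we can now choose one vertex from each~$X_i$, with no regard for the other choices, and always obtain an independent set.

Fix~$t$ pairwise anticomplete induced paths in~$G$ and let~$Y$ be the union of their vertex sets. Partition~$Y$ into two independent sets~$Y_1$ and~$Y_2$. We also fix a linear order of~$V(G)$. The next claim adapts the double sampling argument for $\eps$-nets of Haussler and Welzl~\cite{haussler}. The neighbourhoods in~$G$ need not have bounded VC-dimension, and~(\ref{split}) makes up for that.

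\medskip
\emph{Claim:} For every $\eta > 0$ there is a positive integer $g = g(\eta, h)$ such that every set $X \sub V(G) \setminus Y$ with $\gamma(X) > g$ carries a probability distribution~$\pi$ with $\pi(N(y) \cap X) < \eta$ for all $y \in Y$.

\begin{proof}[Proof of Claim]
Choose~$r$ so large that
\begin{equation} \label{choice of r}
(2r+1)^{2h} \, 2^{-\eta r/2} < \eta/2 ,
\end{equation}
and let $g \geq r \eps^{-\binom{2r}{r}}$. Suppose that $\gamma(X) > g$ but no such~$\pi$ exists. By the minimax theorem, there is then a probability distribution~$\nu$ on~$Y$ with $\nu(N(x) \cap Y) \geq \eta$ for all $x \in X$. By~(\ref{split}), there are pairwise anticomplete sets $X_I \sub X$ with $\gamma(X_I) > r$, indexed by the $r$-element subsets~$I$ of~$[2r]$.

Draw $y_1, \ldots, y_{2r}$ independently from~$\nu$. For each~$I$, let~$x_I$ be the first vertex of~$X_I$ that has no neighbour in $\{y_i \colon i \in I\}$. Such a vertex exists because $\gamma(X_I) > r$. Put
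\[
S_I := \{ i \in [2r] \colon \text{$y_i$ is adjacent to $x_I$} \} \sub [2r] \setminus I .
\]
The vertex~$x_I$ is independent of the~$y_i$ with $i \notin I$, so the expected size of~$S_I$ is at least~$\eta r$. Since $|S_I| \leq r$, we have $|S_I| \geq \eta r/2$ with probability at least~$\eta/2$. Fix an outcome in which this inequality holds for at least an $\eta/2$-fraction of all~$I$.

For $j \in \{1,2\}$, let~$U_j$ be the set of sampled vertices that lie in~$Y_j$. The sets $N(x_I) \cap U_j$ do not shatter any set $U \sub U_j$ of size~$h$. Otherwise every pair in~$U$ would be of the form $N(x_I) \cap U$, and as both~$U$ and the set of all~$x_I$ are independent, $G$ would contain an induced~$K_h'$. By the Sauer--Shelah lemma~\cite{sauer, shelah}, there are thus at most $\sum_{i<h} \binom{2r}{i} \leq (2r+1)^h$ distinct sets $N(x_I) \cap U_j$. It follows that~$S_I$ takes at most $(2r+1)^{2h}$ different values.

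A fixed set $S \sub [2r]$ is disjoint from at most a $2^{-|S|}$-fraction of all~$I$. So the fraction of those~$I$ with $|S_I| \geq \eta r/2$ is at most $(2r+1)^{2h} 2^{-\eta r/2}$. By~(\ref{choice of r}), this contradicts the choice of our outcome.
\end{proof}

We now sample a second time, in the manner of Matou\v{s}ek's proof of the fractional Helly theorem for bounded VC-dimension~\cite{matousek}. By Ramsey's theorem, there is an~$m$ such that every colouring of the pairs in~$[m]$ with three colours has a monochromatic set of size $\max\{h,t\}$. Put $\eta := m^{-3}$, $g := g(\eta, h)$ and $c := \lceil g \eps^{-m} \rceil$. These numbers depend only on~$h$ and~$t$.

Let~$X$ be the set of vertices with a neighbour on each of our~$t$ paths. As $t \geq 2$ and the paths are anticomplete, $X$ is disjoint from~$Y$. Suppose that $\gamma(X) > c$. Take $X_1, \ldots, X_m \sub X$ as in~(\ref{split}), and let~$\pi_i$ be the distribution on~$X_i$ given by the claim. Draw~$x_i$ from~$\pi_i$, independently for all $i \in [m]$.

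Whenever~$x_i$ and~$x_j$, with $i \neq j$, have a common neighbour in~$Y$, let~$y_{ij}$ be the first one. For $l \notin \{i,j\}$, the vertex~$x_l$ is independent of~$x_i$ and~$x_j$. Therefore the probability that~$y_{ij}$ exists and is adjacent to~$x_l$ is less than~$\eta$. There are fewer than~$m^3$ such events, so we can fix an outcome in which none of them occurs.

Give the pair~$ij$ colour~$0$ if~$y_{ij}$ does not exist, colour~$1$ if $y_{ij} \in Y_1$ and colour~$2$ if $y_{ij} \in Y_2$. Recall that $\{x_1, \ldots, x_m\}$ is an independent set of size~$m$. If~$h$ indices are monochromatic in colour~$1$ or~$2$, then the corresponding vertices~$x_i$ and~$y_{ij}$ induce~$K_h'$. If~$t$ indices are monochromatic in colour~$0$, then the corresponding vertices~$x_i$ form a $t$-constellation with our paths. Both are impossible, and so $\gamma(X) \leq c$. \qed

\subsection{Proof of Lemma~\ref{strategy}}

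The plan goes back to Andreae~\cite{andreae86}. The cops confine the robber to a shrinking territory, and each new team connects to all teams that are still needed, so that too many teams would produce a forbidden model. Since we want an induced model, our teams have to cut off closed neighbourhoods. For shortest paths this can be done as in Chiniforooshan~\cite{chini} and Gaven\v{c}iak, Gordinowicz, Jel\'{i}nek, Klav\'{i}k and Kratochv\'{i}l~\cite{gavenciak}. We include the argument because its precise scope matters.

Let~$G$ be connected and $C, Z \sub V(G)$. A team of cops \emph{guards~$Z$ from~$C$} if it follows a strategy with this effect: as long as the robber has not left~$C$, any move of his that ends in~$Z$ gets him caught by the end of the cops' next move. The move in question may be the one by which he leaves~$C$.

\begin{lemma}[\cite{chini, gavenciak}] \label{guard path}
Let~$C$ be a connected set in a connected graph~$G$, and let $P = p_0 \ldots p_\ell$ be a shortest $p_0$-$p_\ell$-path in~$G[C]$. If the robber stays in~$C$, then after finitely many moves five cops can guard $N[V(P)] \cap C$ from~$C$.
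\end{lemma}

\begin{proof}
For $v \in C$, let~$\rho(v)$ be the minimum of~$\ell$ and the distance from~$p_0$ to~$v$ in~$G[C]$. Put $p_i := p_0$ for $i < 0$ and $p_i := p_\ell$ for $i > \ell$. The cops walk to~$p_0$ and from then on occupy $p_{j-2}, \ldots, p_{j+2}$ for some~$j$, starting with $j = -2$. In one move they can change~$j$ by one, while the $\rho$-value of the robber changes by at most one and stays between~$0$ and~$\ell$. So they can increase~$j$ until it equals this value, and restore equality in each later move.

If the robber now moves to a vertex $v \in C$ that is equal or adjacent to some~$p_i$ with $0 \leq i \leq \ell$, then $|i - \rho(v)| \leq 1$ and $|j - \rho(v)| \leq 1$. Hence there is a cop on~$p_i$, who catches him.
\end{proof}

These five cops do not control the neighbours of~$P$ outside~$C$. So even if a new path is adjacent to everything that an old team still guards, we cannot simply dismiss that team. This is where we use that~$G$ is $(t,c)$-dominated.

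Let~$G$ be as in Lemma~\ref{strategy} and put
\[
q := h + \binom{h}{2}, \qquad m := t q^3 + 1, \qquad k := m \, (6m + c \, m^{2t}) .
\]
The cops play in rounds. In round~$i$ they set up a team, called team~$i$, which guards a set~$Z_i$ from a set~$C_i$. At the start of round~$i$ we have a connected set~$C_i$ containing the robber and a set $\A_i \sub [i-1]$ of \emph{active} teams. Every $a \in \A_i$ satisfies $C_i \sub C_a$ and is still guarding~$Z_a$ from~$C_a$. Moreover, $\A_i$ is inclusion-minimal with
\begin{equation} \label{boundary}
N(C_i) \sub \bigcup_{a \in \A_i} Z_a .
\end{equation}
In particular, the robber cannot leave~$C_i$ without being caught. We begin with $C_1 := V(G)$ and $\A_1 := \emptyset$.

Round~$i$ proceeds as follows. By the minimality of~$\A_i$, we can choose for each $a \in \A_i$ a vertex
\[
v_{ai} \in \bigl( N(C_i) \cap Z_a \bigr) \setminus \bigcup_{b \in \A_i \setminus \{a\}} Z_b .
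\]
Let~$V_i$ be the set of these vertices. Fix a vertex of~$C_i$ and join it, for each $a \in \A_i$, to a neighbour of~$v_{ai}$ in~$C_i$ by a shortest path in~$G[C_i]$. If $\A_i = \emptyset$, take the fixed vertex as a trivial path instead. Let~$T_i$ be the union of the vertex sets of these paths, and put $B_i := T_i \cup V_i$. Then~$T_i$ is connected and contains a neighbour of every vertex in~$V_i$.

Let~$H_i$ be the set of all vertices of~$G$ that have a neighbour in~$T_i$ and also have a neighbour in~$T_a$ for at least $t-1$ indices $a \in \A_i$. Define
\[
Z_i := \bigl( N[T_i] \cap C_i \bigr) \cup N[V_i] \cup H_i ,
\]
so that
\begin{equation} \label{sandwich}
N[B_i] \cap C_i \sub Z_i \sub N[B_i] .
\end{equation}
Team~$i$ consists of five cops for each of the paths, who act as in Lemma~\ref{guard path}, one stationary cop on each vertex of~$V_i$, and~$\gamma(H_i)$ stationary cops whose closed neighbourhoods cover~$H_i$. After finitely many moves it guards~$Z_i$ from~$C_i$.

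By~(\ref{boundary}) and~(\ref{sandwich}), the robber can then avoid capture only by ending his next move in $C_i \setminus N[B_i]$. Let~$C_{i+1}$ be the vertex set of his component of $G[C_i \setminus N[B_i]]$. We have $N(C_{i+1}) \sub N(C_i) \cup Z_i$. So we may choose a minimal $\A_{i+1} \sub \A_i \cup \{i\}$ that satisfies~(\ref{boundary}) for~$i+1$. The cops of all other teams are released for later use, and the round ends.

Since $T_i \neq \emptyset$, the territory shrinks in every round, and the robber is eventually caught. It remains to count the cops. A released team never becomes active again, that is,
\begin{equation} \label{persistence}
\text{if $a \in \A_n$ and $a < i \leq n$, then $a \in \A_i$.}
\end{equation}
The construction also ensures that
\begin{equation} \label{apart}
\text{if $a < i$, then $B_a$ is anticomplete to $C_i$, and in particular to $T_i$.}
\end{equation}

\medskip
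\emph{Claim:} $|\A_n| < m$ for every~$n$.

\begin{proof}[Proof of Claim]
Every vertex of~$V_i$ has a neighbour in~$C_i$. By~(\ref{apart}), it thus lies in no~$B_a$ with $a < i$. Hence the sets~$B_i$ are pairwise disjoint. For $v \in V_i$, let
\[
\beta(v) := \{ b \in \A_i \colon v \in N[B_b] \} .
\]
We first show that $|\beta(v)| \leq t$. Let $v = v_{ai}$ and $b \in \beta(v) \setminus \{a\}$. Then $v \notin Z_b$, so~$v$ lies neither in~$N[V_b]$ nor in~$T_b$, and it must have a neighbour in~$T_b$. Suppose that there are~$t$ such indices~$b$, and let~$b^*$ be the largest. By~(\ref{persistence}), the other~$t-1$ belong to~$\A_{b^*}$. But then $v \in H_{b^*} \sub Z_{b^*}$, a contradiction.

Now suppose that some~$\A_n$ has a subset~$M$ of size~$m$. For $a < i$ in~$M$ we have $a \in \A_i$ by~(\ref{persistence}), so~$v_{ai}$ is defined. It lies in $Z_a \setminus B_a$, and hence has a neighbour $u_{ai} \in B_a$ by~(\ref{sandwich}). Put
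\[
F(a,i) :=
\begin{cases}
\beta(v_{ai}) \cup \beta(u_{ai}) & \text{if $u_{ai} \in V_a$,} \\
\beta(v_{ai}) & \text{if $u_{ai} \in T_a$.}
\end{cases}
\]
Then $|F(a,i)| \leq 2t$. Choose a $q$-element set $K \sub M$ uniformly at random. The expected number of triples $(a,i,b)$ of distinct elements of~$K$ with $a < i$ and $b \in F(a,i)$ is at most
\[
\binom{m}{2} \cdot 2t \cdot \Bigl( \frac{q}{m} \Bigr)^3 \leq \frac{t q^3}{m} < 1 .
\]
We can therefore fix~$K$ so that
\begin{equation} \label{free}
F(a,i) \cap K \sub \{a,i\} \quad \text{for all $a < i$ in $K$.}
\end{equation}

Let~$I$ consist of the~$h$ smallest elements of~$K$, and fix a bijection $e \mapsto i(e)$ from the two-element subsets of~$I$ to $K \setminus I$. For every $a \in I$ and every two-element set $e \sub I$, define
\[
A_a := T_a \cup \{ u_{a \, i(f)} \colon a \in f \sub I, \ |f| = 2 \},
\qquad
E_e := T_{i(e)} \cup \{ v_{a \, i(e)} \colon a \in e \} .
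\]
Call~$a$ the \emph{index} of~$A_a$ and~$i(e)$ the \emph{index} of~$E_e$. The set of index~$j$ contains~$T_j$ and is contained in~$B_j$. So these~$q$ sets are connected and pairwise disjoint. If $a \in e$, then the edge $u_{a\,i(e)} v_{a\,i(e)}$ joins~$A_a$ to~$E_e$.

Conversely, consider any edge between two of the sets, with indices $b < j$ say. Let~$w$ be its end in the set of index~$j$. By~(\ref{apart}) we have $w \in V_j$, and since $b \in \A_j$, it follows that $b \in \beta(w)$. If $j \in I$, then $w = u_{j \, i(f)}$ for some~$f$, and so $b \in F(j, i(f))$. As $b < j < i(f)$, this contradicts~(\ref{free}). Hence $j = i(e)$ for some~$e$, and $w = v_{aj}$ for some $a \in e$. Then $b \in F(a,j)$, and~(\ref{free}) gives $b = a$. Thus our edge joins~$A_a$ to~$E_e$, where $a \in e$.

We have found an induced model of~$K_h'$ in~$G$, contrary to our assumption.
\end{proof}

By the claim, at most~$m$ teams are in use at any time, and each~$T_a$ is made up of at most~$m$ induced paths of~$G$. Consider round~$i$. By~(\ref{apart}), every vertex of~$H_i$ has neighbours on~$t$ pairwise anticomplete paths among the at most~$m^2$ paths of the teams in $\A_i \cup \{i\}$. Since~$G$ is $(t,c)$-dominated, we get $\gamma(H_i) \leq c \, m^{2t}$. Every team therefore has at most $5m + m + c \, m^{2t}$ members, and~$k$ cops can carry out the whole strategy. \qed

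\section{Hereditary classes of bounded cop number} \label{sec: classes}

Theorem~\ref{main theorem} shows that for a hereditary class, the hypothesis of Andreae's theorem~(\ref{minor free}) only has to be checked on the sparse members.

\begin{corollary} \label{sparse members}
Let~$\G$ be a hereditary class and~$H$ a graph. If no thin graph in~$\G$ contains~$H$ as a minor, then~$\G$ has bounded cop number.
\end{corollary}

\begin{proof}
Let $t := |V(H)|$. Contracting a perfect matching of~$K_{t,t}$ yields~$K_t$, so~$H$ is a minor of~$K_{t,t}$. Take~$k$ from Theorem~\ref{main theorem}. A connected graph in~$\G$ of cop number~$>k$ would have a thin induced subgraph with an~$H$ minor, and this subgraph would belong to~$\G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{clow conj}]
Both~$K_5$ and~$K_{5,5}$ have minimum degree at least four, so no thin graph contains either of them. By the hypothesis for $s = 5$, there is a~$w$ such that all thin graphs in~$\G$ have tree-width less than~$w$. None of them has a~$K_{w+1}$ minor, and Corollary~\ref{sparse members} applies.
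\end{proof}

The number three in the definition of thin graphs cannot be lowered. Andreae~\cite{andreae84} constructed connected cubic graphs of arbitrarily large cop number. Replace each vertex of such a graph by a triangle, attaching its three edges to distinct corners. This does not decrease the cop number~\cite{joret}. Now consider an induced subgraph in which every edge has an end of degree at most two. A vertex of degree three in it lies in a triangle whose other two vertices have no further neighbours. Hence every 2-connected part of this subgraph is a cycle, and its tree-width is at most two.

\section{Open problems} \label{sec: problems}

Our condition is sufficient for bounded cop number, but not necessary. String graphs have bounded cop number~\cite{gavenciak}, although they contain arbitrarily large constellations. Lemma~\ref{domination} is the only place where we exclude constellations, and we do not know whether they can be handled in some other way.

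\begin{enumerate}
\item Do the graphs with no~$H$ induced minor have bounded cop number, for every graph~$H$?
\item Suppose that the thin members of a hereditary class have bounded cop number. Does the whole class have bounded cop number?
\item Can the number~$k$ in Theorem~\ref{main theorem} be bounded by a polynomial in~$t$?
\end{enumerate}

As for the last question, the number of teams in our strategy is polynomial in~$t$, and so is the number of cops who patrol paths. Only the stationary cops that watch the sets~$H_i$ are too numerous.

\end{document}
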